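\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\br}{\breve}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[The stratification of splitting Rapoport--Zink spaces]{A short proof of the Bruhat--Tits stratification of unitary splitting Rapoport--Zink spaces}
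\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zachos and Zhao on the Bruhat--Tits stratification of ramified unitary splitting Rapoport--Zink spaces with vertex stabilizer level, and we correct the boundary cases of one of its incidence relations. That the strata cover the basic locus follows from Nakayama's lemma. Their local and global properties follow from a direct comparison with modified Deligne--Lusztig varieties, without strata local models.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
This paper concerns the reduced basic locus of the ramified unitary splitting Rapoport--Zink (RZ) spaces of signature $(n-1,1)$ whose level is the stabilizer of a vertex lattice. Our aim is to derive its Bruhat--Tits (BT) stratification directly from Dieudonn\'e theory and linear algebra.

Stratifications of this kind go back to Vollaard \cite{Vol} and Vollaard--Wedhorn \cite{VW}, who treated hyperspecial level at an inert prime. Other levels at an inert prime are due to Cho \cite{Cho} and Muller \cite{Mul}. For vertex levels of orthogonal groups see He--Zhou \cite{HZ}, and for the group-theoretic picture see G\"ortz--He--Nie \cite{GHN}.

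At a ramified prime, Rapoport--Terstiege--Wilson \cite{RTW} treated self-dual level and He--Luo--Shi \cite{HLS} all vertex levels. The splitting spaces carry an additional line in the Hodge filtration, as in \cite{Kr,ZZspl}. Their basic locus was determined by He--Li--Shi--Yang \cite{HLSY} at self-dual level and by Zachos--Zhao \cite{ZZ} in general.

The proof in \cite{ZZ} has two substantial inputs, and we replace both. The first is the ``crucial lemma'' of \cite{HLS}, quoted as \cite[Proposition 5.1]{ZZ}, which attaches a rational vertex lattice to each point. Lemmas of this kind are usually approached through the partial sums $M+\tau M+\dots+\tau^iM$. For two lattices, one follows both sequences and compares the steps at which they become stationary; see \cite[Lemmas 2.7 and 2.8]{Cho}. We keep from these arguments the observation that a quotient of length one is generated by any non-zero element, but we apply it to the full sums. Nakayama's lemma then finishes the proof in a few lines (Proposition \ref{crucial}).

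The second input is the reducedness of the strata. In \cite{ZZ} it comes from a theory of strata splitting models, built on the strata local models of \cite{HLS}, and from matrix computations in affine charts. The comparison with Deligne--Lusztig varieties comes afterwards. We reverse this order. We show that the evident equations of the Deligne--Lusztig variety define a reduced scheme, and that the stratum admits a surjective closed immersion into it. Such a map is an isomorphism, so the stratum inherits every property of the target at once.

\subsection{}
We now state the results. Let $p$ be odd and let $F/F_0$ be a ramified quadratic extension of $p$-adic fields, with residue field $k=\mathbb F_q$ and uniformizers $\pi$ and $\pi_0=\pi^2$. Fix $0\le h<n/2$. Let $\calN$ be the special fiber of the splitting RZ space $\calN_n^{\rm spl}$ of type $2h$. Its framing object determines a hermitian space $C$ of dimension $n$ over $F$.

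A lattice $\Lambda$ with dual $\Lambda^\sharp$ is a \emph{vertex lattice} if $\pi\Lambda^\sharp\subset\Lambda\subset\Lambda^\sharp$. Its \emph{type} is the length of $\Lambda^\sharp/\Lambda$, which is even. The vertex lattices in $C$ of type $\ge 2h$ form a set $L_\calZ$, and those of type $\le 2h$ form a set $L_\calY$. They index closed subschemes $\calZ(\Lambda)$ and $\calY(\Lambda^\sharp)$ of $\calN$ (Definition \ref{strata}), which carry a superscript ``spl'' in \cite{ZZ}. Inclusions and intersections are scheme-theoretic, projective spaces are over $\kb$, and $\PP^{-1}=\emptyset$.

\begin{Theorem}\label{main}
The reduced basic locus is the locally finite union
\begin{equation}\label{cover}
\calN_{\rm red}=\Big(\bigcup_{\Lambda\in L_\calZ}\calZ(\Lambda)\Big)\cup\Big(\bigcup_{\Lambda\in L_\calY}\calY(\Lambda^\sharp)\Big),
\end{equation}
and all these strata are non-empty.
\begin{enumerate}
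\item Let $\Lambda_1,\Lambda_2\subset C$ be vertex lattices of types $2t_1,2t_2$.
\begin{itemize}
\item[(i)] If $t_1,t_2>h$, then $\Lambda_1\subset\Lambda_2\iff\calZ(\Lambda_2)\subset\calZ(\Lambda_1)$.
\item[(ii)] If $t_1,t_2<h$, then $\Lambda_1\subset\Lambda_2\iff\calY(\Lambda_1^\sharp)\subset\calY(\Lambda_2^\sharp)$.
\item[(iii)] If $t_2<h<t_1$, then $\Lambda_1\subset\Lambda_2\iff\calZ(\Lambda_1)\cap\calY(\Lambda_2^\sharp)\ne\emptyset$.
\end{itemize}
\item Let $\Lambda,\Lambda'\subset C$ be vertex lattices of types $2t,2t'\ne 2h$, and let $\Lambda_0,\Lambda_0'\subset C$ be vertex lattices of type $2h$.
\begin{itemize}
\item[(i)] If $t,t'>h$ and $\Lambda''=\Lambda+\Lambda'$, then
\[
\calZ(\Lambda)\cap\calZ(\Lambda')=\begin{cases}
\calZ(\Lambda'')&\text{if }\Lambda''\in L_\calZ\text{ has type}>2h,\\
\PP^{2h-1}\subset\calZ(\Lambda'')&\text{if }\Lambda''\in L_\calZ\text{ has type }2h,\\
\emptyset&\text{otherwise.}\end{cases}
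\]
If $t,t'<h$ and $\Lambda''=\Lambda\cap\Lambda'$, then
\[
\calY(\Lambda^\sharp)\cap\calY(\Lambda'^\sharp)=\begin{cases}
\calY(\Lambda''^\sharp)&\text{if }\Lambda''\in L_\calY\text{ has type}<2h,\\
\emptyset&\text{otherwise.}\end{cases}
\]
\item[(ii)] If $\Lambda_0\neq\Lambda_0'$, then $\calZ(\Lambda_0)\cap\calZ(\Lambda_0')=\calY(\Lambda_0^\sharp)\cap\calY(\Lambda_0'^\sharp)=\emptyset$.
\item[(iii)] For $t>h$, the scheme $\calZ(\Lambda)\cap\calZ(\Lambda_0)$ is isomorphic to $\PP^{h+t-1}$ if $\Lambda\subset\Lambda_0$, and is empty otherwise. For $t<h$, the scheme $\calY(\Lambda^\sharp)\cap\calY(\Lambda_0^\sharp)$ is isomorphic to $\PP^{h-t-1}$ if $\Lambda_0\subset\Lambda$, and is empty otherwise.
\item[(iv)] We have $\calZ(\Lambda_0)=\calY(\Lambda_0^\sharp)\simeq\PP^{n-1}$.
\end{itemize}
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1.1]{ZZ}, with one necessary change. There, (2.i) says that the intersection is non-empty and equal to the stratum of $\Lambda''$ whenever $\Lambda''$ is a vertex lattice. That is false without a condition on the type (Remark \ref{counter}). The statement above determines the intersection in every case.

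Our second theorem describes the strata of type $\neq 2h$. We treat three cases together. Let $\Lambda\subset C$ be a vertex lattice of type $2t$, with $t>h$ in case (Z) and $t<h$ in case (Y). In case (ZY), let $\Lambda_1\subset\Lambda_2$ be vertex lattices with $t_2<h<t_1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&\calT&L\subset L'&r&\text{admissible}&m\\ \hline
\text{(Z)}&\calZ(\Lambda)&\Lambda\subset\Lambda^\sharp&t+h&\text{coisotropic}&t+h\\
\text{(Y)}&\calY(\Lambda^\sharp)&\Lambda^\sharp\subset\pi^{-1}\Lambda&h-t&\text{isotropic}&n-t-h-1\\
\text{(ZY)}&\calZ(\Lambda_1)\cap\calY(\Lambda_2^\sharp)&\Lambda_2^\sharp\subset\Lambda_1^\sharp&h-t_2&\text{arbitrary}&t_1-t_2-1
\end{array}
\]
The $k$-vector space $V=L'/L$ carries a form $\omega$, which is symplectic in case (Z) and non-degenerate symmetric in case (Y); see \S\ref{RZ}. In case (ZY) we put $\omega=0$. For a $\kb$-algebra $R$, let $\Phi$ be the $q$-Frobenius of $V_R=V\otimes_kR$, and for a subbundle $W\subset V_R$ let $\Phi W$ be the subbundle spanned by its image. Let $S'$ be the projective $\kb$-scheme of pairs of subbundles
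\[
S'(R)=\{(W,H)\mid W\text{ admissible of rank }r,\ \operatorname{rk}H=r-1,\ H\subset W\cap\Phi W\}.
\]

\begin{Theorem}\label{geometry}
In each of the three cases, $\calT$ is isomorphic to $S'$. This scheme is reduced, irreducible, normal and Cohen--Macaulay of dimension $m$. In cases {\rm (Y)} and {\rm (ZY)} it is smooth.
\end{Theorem}

Since $S'$ is reduced, it is the modified Deligne--Lusztig variety of \cite{ZZ}; in case (Z), their subspace $U$ is $W^\perp$. So Theorem \ref{geometry} contains \cite[Theorems 1.3 and 1.4, Corollary 4.2, \S6.2.3]{ZZ}. The auxiliary strata splitting models of \cite[Theorem 1.2]{ZZ} play no role here.

In \S\ref{secBT} we prove Theorem \ref{main}, reading (\ref{cover}) as an equality of topological spaces. In \S\ref{secDL} we prove Theorem \ref{geometry}. Together with (2.iv), it shows that all strata are reduced, so that (\ref{cover}) is also an equality of schemes.

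\section{Rapoport--Zink spaces}
This section fixes the definitions, which are those of \cite[\S2]{ZZ}, and lists the general facts that we use.

\subsection{Preliminaries}
By a \emph{formal module} we mean a strict biformal $O_{F_0}$-module. Heights, duals and covariant Dieudonn\'e modules are taken relative to $O_{F_0}$. We write $\br F_0$ and $\br F$ for the completed maximal unramified extensions, and $\sigma$ for the Frobenius. The following facts belong to the theory of displays \cite{ACZ}; see \cite[\S11]{Mih} for duality.
\begin{itemize}
\item[(D1)] A formal module $X$ over a $\kb$-algebra $R$ has an exact sequence of finite projective $R$-modules
\[
0\to\Fil X\to D(X)\to\Lie X\to0.
\]
There is a perfect pairing $D(X)\times D(X^\vee)\to R$ under which $\Fil X^\vee=(\Fil X)^\perp$. The Frobenius of the display induces a $q$-semilinear endomorphism $\bF$ of $D(X)$ which kills $\Fil X$. All these data are functorial in $X$ and $R$.
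\item[(D2)] Let $\XX$ be a formal module over $\kb$, with rational Dieudonn\'e module $(N,\bF,\bV)$, where $\bF\bV=\pi_0$. Formal modules $X$ over $\kb$ with a quasi-isogeny to $\XX$ correspond to $O_{\br F_0}$-lattices $M\subset N$ stable under $\bF$ and $\bV$. We have $D(X)=M/\pi_0M$ and $\Lie X=M/\bV M$.
\item[(D3)] (Grothendieck--Messing.) For a deformation $X$ of $X_0/\kb$ to $R=\kb[\epsilon]/(\epsilon^2)$, there is a functorial identification $D(X)=D(X_0)\otimes R$. The submodule $\Fil X$ determines the deformation.
\end{itemize}

\subsection{Unitary RZ spaces}\label{RZ}
A hermitian $O_F$-module of type $2h$ is a triple $(X,\iota,\lambda)$. Here $X$ is a formal module of height $2n$ and dimension $n$, and $\iota$ extends the $O_{F_0}$-action to $O_F$. The polarization $\lambda$ induces conjugation on $O_F$, and $\ker\lambda\subset X[\iota(\pi)]$ has order $q^{2h}$. We write $\pi$ for $\iota(\pi)$. Fix a supersingular such triple $(\XX,\iota_\XX,\lambda_\XX)$ over $\kb$.

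\begin{Definition}
For a $\kb$-algebra $R$, the set $\calN(R)$ consists of the isomorphism classes of tuples $(X,\iota,\lambda,\rho,\calF)$ with the following properties. The triple $(X,\iota,\lambda)$ is a hermitian $O_F$-module of type $2h$ over $R$. The map $\rho:X\to\XX_R$ is an $O_F$-linear quasi-isogeny of height $0$ with $\rho^*\lambda_\XX=\lambda$. Finally, $\calF\subset\Lie X^\vee$ is a subbundle of rank $n-1$ with
\begin{equation}\label{split}
\pi\calF=0,\qquad\pi\Lie X^\vee\subset\calF.
\end{equation}
\end{Definition}

The line $\Fil^0(X)\subset\Fil X$ of \cite{ZZ} is the annihilator of $\calF$, and (\ref{split}) is the dual form of the splitting conditions on the special fiber. By \cite{RZ}, $\calN$ is a formal scheme and $\calN_{\rm red}$ is locally of finite type over $\kb$.

The rational Dieudonn\'e module $N$ of $\XX$ is an $\br F$-vector space of dimension $n$. Put $\tau=\pi\bV^{-1}$ and $C=N^{\tau=1}$. Then
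\[
N=C\otimes_F\br F,\qquad\tau=1\otimes\sigma,\qquad\bF=\pi\tau,\qquad\bV=\pi\tau^{-1}.
\]
Lattices in $C$ are $O_F$-lattices, and lattices in $N$ are $O_{\br F}$-lattices. The map $\tau$ preserves the volume of lattices, so $\tau A\subset A$ implies $\tau A=A$. The $\tau$-stable lattices are exactly the $\br L=L\otimes_{O_F}O_{\br F}$ for lattices $L\subset C$.

Let $\langle\,,\rangle$ be the alternating form on $N$ given by $\lambda_\XX$, and fix $\delta\in O_{\br F_0}^\times$ with $\sigma(\delta)=-\delta$. The hermitian form
\begin{equation}\label{form}
(x,y)=\delta\big(\langle\pi x,y\rangle+\pi\langle x,y\rangle\big)
\end{equation}
satisfies $(\tau x,\tau y)=\sigma(x,y)$, and so restricts to $C$. Both forms define the same duality $A\mapsto A^\sharp$ on lattices, and it commutes with $\tau$. We speak of vertex lattices in $N$ as well as in $C$. The next description is standard; compare \cite[Proposition 2.7]{ZZ}.

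\begin{Proposition}\label{points}
The set $\calN(\kb)$ consists of the pairs of lattices $(M,M')$ in $N$ such that $M$ is a vertex lattice of type $2h$, and $M'\subset M^\sharp\cap\tau^{-1}M^\sharp$ has colength one in $M^\sharp$.
\end{Proposition}
\begin{proof}
Given a point, let $M$ be the lattice of $X$, and let $M'$ be the preimage of $\calF\subset M^\sharp/\pi\tau^{-1}M^\sharp$. The conditions on $\lambda$ say that $M$ is a vertex lattice of type $2h$, and $\pi\calF=0$ says that $M'\subset\tau^{-1}M^\sharp$.

Conversely, take such a pair. By volume, $M'$ also has colength one in $\tau^{-1}M^\sharp$, so it contains $\pi M^\sharp$ and $\pi\tau^{-1}M^\sharp$. Hence $M^\sharp$, and by duality $M$, is stable under $\bF$ and $\bV$, and $\calF=M'/\bV M^\sharp$ satisfies (\ref{split}). The height of $\rho$ is zero because the type of a vertex lattice determines its volume.
\end{proof}

We record some linear algebra, valid in both $C$ and $N$. A lattice $A$ between two vertex lattices $\Lambda\subset\Lambda'$ is a vertex lattice, since $\pi A^\sharp\subset\pi\Lambda^\sharp\subset A\subset\Lambda'^\sharp\subset A^\sharp$. Now let $\Lambda$ be a vertex lattice of type $2t$.
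\begin{itemize}
\item[(V1)] The form $\omega=\pi(\,,)\bmod\pi$ on $\Lambda^\sharp/\Lambda$ is symplectic, and $(A/\Lambda)^\perp=A^\sharp/\Lambda$. So for $t>h$, the map $A\mapsto A^\sharp/\Lambda$ identifies the vertex lattices $A\supset\Lambda$ of type $2h$ with the coisotropic subspaces of dimension $t+h$.
\item[(V2)] The form $\omega=\pi^2(\,,)\bmod\pi$ on $\pi^{-1}\Lambda/\Lambda^\sharp$ is symmetric and non-degenerate of rank $n-2t$, and $(A^\sharp/\Lambda^\sharp)^\perp=\pi^{-1}A/\Lambda^\sharp$. So for $t<h$, the map $A\mapsto A^\sharp/\Lambda^\sharp$ identifies the vertex lattices $A\subset\Lambda$ of type $2h$ with the isotropic subspaces of dimension $h-t$.
\end{itemize}

\begin{Lemma}\label{two}
A vertex lattice $\Lambda\subset C$ of type $2t$ is the intersection (if $t>h$) or the sum (if $t<h$) of two vertex lattices of type $2h$.
\end{Lemma}
\begin{proof}
The form $\omega$ has Witt index at least $|t-h|$. This is clear in (V1). In (V2), the anisotropic part would otherwise have dimension at least $n-2h+2\ge3$, which is impossible over a finite field. So there are two isotropic subspaces of dimension $|t-h|$ with zero intersection. Take them as $A/\Lambda$ in (V1), and as $A^\sharp/\Lambda^\sharp$ in (V2).
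\end{proof}

\subsection{Bruhat--Tits strata}
A formal module over $R$ is \emph{framed} if it comes with a quasi-isogeny to $\XX_R$. Its dual is then framed by means of $\lambda_\XX$. We write $X_1\le X_2$ if the quasi-isogeny $X_1\to X_2$ compatible with the framings is an isogeny. Duality reverses this relation, and $X\le X^\vee$ on $\calN$.

For a lattice $L\subset C$, let $X_L$ be the framed module attached to $\br L$, or its base change to $R$. Then $X_L^\vee=X_{L^\sharp}$. For $L\subset L'$, the locus $X_L\le X^\vee\le X_{L'}$ is a closed subscheme of $\calN$, projective over $\kb$ (\cite[2.9 and 2.22]{RZ}; see also \cite[Lemma 4.2]{VW}). Consider the closed condition
\[
(*_L)\qquad X_L\le X^\vee,\text{ and the image of }\Lie X_L\to\Lie X^\vee\text{ lies in }\calF.
\]

\begin{Definition}\label{strata}
Let $\Lambda\subset C$ be a vertex lattice of type $2t$.
\begin{enumerate}
\item For $t\ge h$, the stratum $\calZ(\Lambda)\subset\calN$ is defined by $X_\Lambda\le X$, together with $(*_\Lambda)$ if $t>h$.
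\item For $t\le h$, the stratum $\calY(\Lambda^\sharp)\subset\calN$ is defined by $X_{\Lambda^\sharp}\le X^\vee$, together with $(*_{\Lambda^\sharp})$ if $t<h$.
\end{enumerate}
\end{Definition}

In \cite{ZZ} one also asks that $(X,\iota,\lambda,\rho)$ lie in the flat RZ space $\calN_n^{\rm loc}$. This is no condition, because the splitting model is flat \cite{ZZspl}; see \cite[\S2.2]{ZZ}.

At a point $(M,M')$, the conditions $X_L\le X$, $X_L\le X^\vee$ and $(*_L)$ say that $\br L$ is contained in $M$, $M^\sharp$ and $M'$ respectively. In general, they can be tested on generators of $L$. Indeed, elements of $C$ are quasi-homomorphisms $\mathbb Y\to\XX$, where $\mathbb Y$ has Dieudonn\'e module $(O_{\br F},\bF=\pi\sigma)$, and $X_L=\mathbb Y\otimes_{O_F}L$. So each of the three conditions is \emph{additive}: it holds for $L_1+L_2$ if and only if it holds for $L_1$ and for $L_2$.

\section{Bruhat--Tits stratification}\label{secBT}
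In this section we prove Theorem \ref{main}. For a lattice $A\subset N$, put
\[
T(A)=\sum_{i\ge0}\tau^iA.
\]
This is a lattice, because $A$ lies in some $\br L$. It is the smallest $\tau$-stable lattice containing $A$. The following statement takes the place of the crucial lemma. It does not involve the hermitian form.

\begin{Proposition}\label{crucial}
Let $\pi B\subset A\subset B$ be lattices in $N$ such that $(A+\tau A)/A$ and $(B+\tau B)/B$ have length at most one. Then $T(A)\subset B$ or $\pi T(B)\subset A$.
\end{Proposition}
\begin{proof}
Suppose that both inclusions fail. Let $i\ge1$ be minimal with $\tau^iA\not\subset B$. Then $\tau^iA\subset\tau B$, so the length condition gives $B+\tau B=B+\tau^iA$. Hence $B+T(A)$ is $\tau$-stable, that is, $T(B)=B+T(A)$. The same argument for $\pi B\subset A$ gives $T(A)=A+\pi T(B)$. Therefore
\[
T(B)=B+\pi T(B).
\]
By Nakayama's lemma $T(B)=B$. Thus $T(A)\subset B$, a contradiction.
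\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (\ref{cover}). Let $(M,M')\in\calN(\kb)$. If $\tau M=M$, then $M=\br\Lambda_0$ and the point lies on $\calZ(\Lambda_0)$. Otherwise $M'=M^\sharp\cap\tau^{-1}M^\sharp$, so $M'$ contains every $\tau$-stable sublattice of $M^\sharp$. Moreover $M^\sharp\cap\tau M^\sharp$ has colength one in both $M^\sharp$ and $\tau M^\sharp$. By this and its dual, Proposition \ref{crucial} applies to $A=M$ and $B=M^\sharp$. There are two cases.
\begin{itemize}
\item Suppose that $Q=T(M)$ lies in $M^\sharp$. Then $M$ lies in the $\tau$-stable lattice $Q^\sharp$, and hence so does $Q$. Thus $\pi Q^\sharp\subset\pi M^\sharp\subset M\subset Q\subset Q^\sharp$, and $Q=\br\Lambda$ with $\Lambda\in L_\calY$. As $\br\Lambda^\sharp\subset M'$, the point lies on $\calY(\Lambda^\sharp)$.
\item Suppose that $Q=T(M^\sharp)$ lies in $\pi^{-1}M$. Then $M^\sharp$ lies in the $\tau$-stable lattice $\pi^{-1}Q^\sharp$, and hence so does $Q$. Thus $\pi Q\subset Q^\sharp\subset M\subset Q$, and $Q^\sharp=\br\Lambda$ with $\Lambda\in L_\calZ$. As $\br\Lambda\subset M'$, the point lies on $\calZ(\Lambda)$.
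\end{itemize}
On a quasi-compact open subset of $\calN_{\rm red}$, both $\pi^j\rho$ and $\pi^j\rho^{-1}$ are isogenies for some $j$, so the lattices $M$ lie between two fixed lattices. A point on a stratum of $\Lambda$ satisfies $\pi M\subset\br\Lambda\subset\pi^{-1}M$. Hence only finitely many strata meet this open subset. The union is therefore closed, and we have seen that it contains all closed points. This proves (\ref{cover}).

(2.ii) and (2.iv). An isogeny of height zero is an isomorphism. So each of the conditions $X_{\Lambda_0}\le X$ and $X_{\Lambda_0^\sharp}\le X^\vee$ says that $X=X_{\Lambda_0}$ as a framed module. This gives (2.ii). Since $\pi$ kills $\Lie X_{\Lambda_0^\sharp}=(\Lambda_0^\sharp/\pi\Lambda_0^\sharp)\otimes_kR$, the hyperplane $\calF$ is arbitrary, which gives (2.iv). We also see that, for $\pi\Lambda_0^\sharp\subset L\subset\Lambda_0^\sharp$,
\begin{equation}\label{linear}
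(*_L)\text{ cuts out a linear subspace }\PP^{\ell-1}\subset\calZ(\Lambda_0),\quad\text{where }\ell=\dim_k\Lambda_0^\sharp/L.
\end{equation}

(2.iii). A point of the intersection has $M=\br\Lambda_0$, which forces the stated inclusion. If the inclusion holds, apply (\ref{linear}) with $L=\Lambda$ and $\ell=h+t$, or with $L=\Lambda^\sharp$ and $\ell=h-t$. By Lemma \ref{two}, it follows that every stratum is non-empty.

(2.i). If the intersection contains a point $(M,M')$, then $\br\Lambda''$ lies between $\br\Lambda$ and $M$. So the intersection is empty unless $\Lambda''\in L_\calZ$ (resp.\ $\Lambda''\in L_\calY$). Assume this. By additivity, the intersection is defined by $X_{\Lambda''}\le X$ and $(*_{\Lambda''})$ (resp.\ by $(*_{\Lambda''^\sharp})$). If $\Lambda''$ has type $\ne2h$, this is the stratum of $\Lambda''$. If it has type $2h$, apply (\ref{linear}) with $\ell=2h$ (resp.\ $\ell=0$).

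(1.i) and (1.ii). The implications from left to right follow from additivity. Suppose that $\calZ(\Lambda_2)\subset\calZ(\Lambda_1)$, and write $\Lambda_2=\Lambda_0\cap\Lambda_0'$ as in Lemma \ref{two}. By (2.iii), both $\calZ(\Lambda_0)$ and $\calZ(\Lambda_0')$ meet $\calZ(\Lambda_2)$, and hence $\calZ(\Lambda_1)$. By (2.iii) again, $\Lambda_1\subset\Lambda_0\cap\Lambda_0'=\Lambda_2$. For (1.ii), argue in the same way with $\Lambda_1=\Lambda_0+\Lambda_0'$.

(1.iii). A common point gives $\br\Lambda_1\subset M\subset\br\Lambda_2$. Conversely, if $\Lambda_1\subset\Lambda_2$, choose a lattice $\Lambda_0$ between them with $\Lambda_0/\Lambda_1$ of length $t_1-h$. It is a vertex lattice of type $2h$. The scheme $\calY(\Lambda_2^\sharp)\cap\calY(\Lambda_0^\sharp)$ is non-empty by (2.iii). It lies in $\calZ(\Lambda_1)$ because $\Lambda_1\subset\Lambda_0$ and $\Lambda_1\subset\Lambda_2^\sharp$.
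\end{proof}

\begin{Remark}\label{counter}
The conditions on the type in (2.i) cannot be dropped. Scaling an orthogonal basis of $C$ gives a self-dual lattice, so by Lemma \ref{two} there is a vertex lattice $\Lambda_0$ of type $2h$.

If $h\ge1$, two distinct lines in $\Lambda_0^\sharp/\Lambda_0$ give vertex lattices $\Lambda,\Lambda'$ of type $2h-2$ with $\Lambda\cap\Lambda'=\Lambda_0$. Their $\calY$-strata are disjoint, since a common point would have $M=\br\Lambda_0$ and $M'\supset\br\Lambda^\sharp+\br\Lambda'^\sharp=M^\sharp$.

If $n-2h\ge3$, two distinct isotropic lines in $\pi^{-1}\Lambda_0/\Lambda_0^\sharp$ give vertex lattices of type $2h+2$ with sum $\Lambda_0$. Their $\calZ$-strata meet in $\PP^{2h-1}$, whereas $\calZ(\Lambda_0)=\PP^{n-1}$.
\end{Remark}

\section{Local and global properties of Bruhat--Tits strata}\label{secDL}
In this section we prove Theorem \ref{geometry}, which is the combination of Propositions \ref{DL} and \ref{iso}. We keep the notation of the table in the introduction.

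\subsection{Deligne--Lusztig varieties}
We study $S'$ by the classical use of the Lang map, which replaces $\Phi W$ by a constant subspace; see for instance \cite[\S5]{GY}. The determinantal equations that appear in case (Z) were found in \cite[\S3.3]{ZZ} by a different computation.

\begin{Proposition}\label{DL}
The scheme $S'$ is integral, normal and Cohen--Macaulay of dimension $m$. It is smooth in cases {\rm (Y)} and {\rm (ZY)}.
\end{Proposition}
\begin{proof}
Let $G$ be $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$ or $\mathrm{GL}(V)$ respectively. Fix a $k$-rational admissible subspace $W_0$ of dimension $r$, which exists by the proof of Lemma \ref{two}. Let $P$ be its stabilizer. The scheme of admissible $W$ is $G/P$; in case (Y) this uses $2r<\dim V$. Define $\Gamma$ in the same way as $S'$, but with the condition $H\subset W\cap W_0$. Pulling back along $G\to G/P$ gives $P$-torsors
\[
\widetilde S=\{(g,H)\mid H\subset gW_0\cap\Phi(g)W_0\}\to S',\qquad
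\widetilde\Gamma=\{(g,H)\mid H\subset gW_0\cap W_0\}\to\Gamma.
\]
The map $\widetilde S\to\widetilde\Gamma$, $(g,H)\mapsto(\Phi(g)^{-1}g,\Phi(g)^{-1}H)$, is a base change of the Lang map. So it is finite, \'etale and surjective, and the local properties and the dimension of $S'$ are those of $\Gamma$.

\emph{The scheme $\Gamma$.} In cases (Y) and (ZY), project $\Gamma$ to the space $\PP^{r-1}$ of hyperplanes $H\subset W_0$. In case (Y), $W/H$ is an isotropic line in $H^\perp/H$, so we get a bundle of smooth quadrics of dimension $n-2h\ge1$. In case (ZY), $W/H$ is any line in $V/H$, so we get a $\PP^{t_1-h}$-bundle. In both cases $\Gamma$ is smooth and irreducible of dimension $m$.

In case (Z), put $d=t-h$ and $U_0=W_0^\perp$, and choose a complement $V=U_0\oplus V_1$. Setting $U=W^\perp$ and $E=H^\perp$, we see that $\Gamma$ classifies a subbundle $E\supset U_0$ of rank $d+1$ with an isotropic hyperplane $U\subset E$. Locally $E=U_0\oplus Re$ with $e\in V_{1,R}$, and $U=\ker\phi$ with $\phi=a+ce^*$, where $a\in U_{0,R}^*$ and $c\in R$. The choices of the nowhere vanishing $e$ and $\phi$ form a $\mathbb G_m^2$-torsor over $\Gamma$.

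We have $\omega|_E=e^*\wedge b$, where $b=\omega(e,\cdot)\in U_{0,R}^*$. The hyperplane $U$ is isotropic if and only if $\phi\wedge\omega|_E=0$, that is,
\[
a\wedge b=0.
\]
The linear map $V_1\to U_0^*$, $e\mapsto b$, is surjective with kernel of dimension $2h$. So the torsor is a non-empty open subscheme of $\Delta\times\mathbb A^{2h+1}$, where $\Delta$ is the scheme of $2\times d$ matrices whose $2\times2$ minors vanish. The scheme $\Delta$ is integral, normal and Cohen--Macaulay of dimension $d+1$ \cite{BV}. Hence $\Gamma$ has these three properties, and its dimension is $d+2h=m$.

\emph{Irreducibility.} As $S'$ is normal, it remains to show that it is connected. Put $U=W^\perp$ in case (Z) and $U=W$ otherwise, and let $d=\dim U$. The map $(W,H)\mapsto U$ is proper, and its non-empty fibers are points or projective spaces. So it suffices to show that its image
\[
S=\{U\text{ isotropic of dimension }d\mid\dim(U\cap\Phi U)\ge d-1\}
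\]
is connected. Since $\widetilde\Gamma$ is connected, every connected component of $\widetilde S$ maps onto it, and so contains a point with $\Phi(g)=g$. Thus every connected component of $S$ contains a rational $U$.

Let $U\neq U'$ be rational points of $S$. Choose a rational vector $v\in U'\smallsetminus U$, and a rational hyperplane $K$ of $U$ with $U\cap U'\subset K\subset v^\perp$. The isotropic $d$-spaces containing $K$ all lie in $S$. They form a projective space or a smooth quadric of positive dimension. Hence $U$ is in the same component as $K+\kb v$, which meets $U'$ in a larger subspace. By induction, $U$ and $U'$ are in the same component.
\end{proof}

\subsection{Comparison with the Bruhat--Tits strata}
The morphism constructed below is that of \cite[\S6.2]{ZZ}, which follows \cite{VW,HLSY,HLS}. The point is to check the equations of $S'$ over an arbitrary base, without knowing that $\calT$ is reduced. For the use of tangent vectors to prove reducedness of smooth strata, see \cite{LZ,HLSY}.

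\begin{Lemma}\label{exact}
Let $E_1\xrightarrow{u}E_2\xrightarrow{v}E_3$ be a complex of finite projective modules over a ring $R$, which is exact modulo every maximal ideal. Then it is exact, and the kernels and images of $u$ and $v$ are direct summands whose formation commutes with base change.
\end{Lemma}
\begin{proof}
We may assume that $R$ is local. Lifting a basis of the image of $u$ over the residue field, write $E_2=E'\oplus E''$ with $E'\subset\operatorname{im}u$ and with $v|_{E''}$ injective over the residue field. Then $v|_{E''}$ is split injective, so $\operatorname{im}u=E'=\ker v$. Thus $u$ and $v$ have projective cokernels, and the claims follow.
\end{proof}

\begin{Proposition}\label{iso}
There is an isomorphism $f:\calT\to S'$, given on $\kb$-points by
\begin{equation}\label{onpoints}
(M,M')\longmapsto(\tau^{-1}M^\sharp/\br L,\ M'/\br L).
\end{equation}
\end{Proposition}
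\begin{proof}
In all three cases $\pi L'\subset L$, and $\calT$ is defined by $(*_L)$ and $X^\vee\le X_{L'}$. In case (Z) this is duality. In case (Y) the second condition is automatic, because $X\le X_\Lambda$ and $\pi\lambda^{-1}$ is an isogeny. In case (ZY), note that $(*_{\Lambda_2^\sharp})$ implies $(*_{\Lambda_1})$.

So $\calT$ is projective, and its $\kb$-points are the pairs with $\br L\subset M'\subset M^\sharp\subset\br L'$. By Proposition \ref{points} and the linear algebra following it, (\ref{onpoints}) is a bijection $\calT(\kb)\to S'(\kb)$.

\emph{Step 1: the subbundles.} Take a point of $\calT$ over a finitely generated $\kb$-algebra $R$. Put $D=D(X^\vee)$, and let $D'\subset D$ be the preimage of $\calF$. The module $D_L=D(X_L)=L\otimes_{O_{F_0}}R$ has Hodge filtration $\pi D_L$ and Frobenius $\bF=\pi\Phi$, where $\Phi(x\otimes a)=x\otimes a^q$. The same holds for $L'$. The isogenies acting on $N$ by $1$, $1$ and $\pi$ induce maps
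\[
D_L\xrightarrow{\ \alpha\ }D\xrightarrow{\ \beta\ }D_{L'}\xrightarrow{\ \gamma\ }D,\qquad\beta\gamma=\pi,\quad\gamma\beta=\pi.
\]
We have $V_R=D_{L'}/\beta\alpha D_L$ and $\gamma\beta\alpha D_L=\alpha(\pi D_L)\subset\Fil X^\vee$. So $\beta$ and $\gamma$ induce maps $\bar\beta:D\to V_R$ and $\bar\gamma:V_R\to\Lie X^\vee$. Define
\[
W=\ker\bar\gamma,\qquad H=\bar\beta(D').
\]
Lemma \ref{exact} applies to the following complexes. At a closed point $(M,M')$, the image and the kernel in the middle both equal the module on the right.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll@{\qquad}l}
\text{(a)}&D_L\xrightarrow{\alpha}D\xrightarrow{\bar\beta}V_R\quad\text{and}\quad D_L\xrightarrow{\alpha}D'\xrightarrow{\bar\beta}V_R,&\br L/\pi_0M^\sharp;\\
\text{(b)}&V_R\xrightarrow{\bar\gamma}\Lie X^\vee\xrightarrow{\beta}\Lie X_{L'},&\pi\br L'/\bV M^\sharp;\\
\text{(c)}&D\xrightarrow{\beta}D_{L'}\xrightarrow{\pi\gamma}D,&M^\sharp/\pi_0\br L'.
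\end{array}
\]
So $W$, $H$ and $\bar\beta(D)$ are subbundles of $V_R$, compatible with base change. Their fibers are $\tau^{-1}M^\sharp/\br L$, $M'/\br L$ and $M^\sharp/\br L$, of dimensions $r$, $r-1$ and $r$.

\emph{Step 2: the inclusion $H\subset W\cap\Phi W$.} We have $\bar\gamma(H)=\pi\calF=0$, so $H\subset W$. If $y\in D_{L'}$ lifts an element of $W$, then $\gamma y\in\Fil X^\vee$, and hence $0=\bF\gamma y=\pi\gamma(\Phi y)$. By (c), $\Phi y\in\beta(D)$. Thus $\Phi W\subset\bar\beta(D)$. The ranks agree, so $\Phi W=\bar\beta(D)\supset H$.

\emph{Step 3: $W$ is admissible.} There is nothing to prove in case (ZY). Put $i=1$ in case (Z) and $i=2$ in case (Y). Multiplication by $\pi^i$ on $N$ defines an isogeny $u:X_{L'}\to X$: in case (Z) it factors through $X_\Lambda$, and in case (Y) it is $\pi\lambda^{-1}\gamma$. The homomorphism $\gamma^\vee u:X_{L'}\to X_{L'}^\vee$ is defined over $\kb$. So the pairing of $ux\in D(X)$ with $\gamma y\in D(X^\vee)$ is the $R$-bilinear extension of the form $\langle\pi^ix,\pi y\rangle$ on $L'$. By (\ref{form}), this is $-\delta^{-1}\omega(x,y)$. Hence, by (D1),
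\[
\omega(x,y)=0\quad\text{whenever }ux\in\Fil X\text{ and }\gamma y\in\Fil X^\vee.
\]
In case (Y), $\gamma x\in\Fil X^\vee$ implies $ux\in\Fil X$, so $W$ is isotropic. In case (Z), let $U$ be the kernel of the map $V_R\to\Lie X$ induced by $u$. The complex (b), with $(X,u)$ in place of $(X^\vee,\gamma)$, shows that $U$ is a subbundle with fibers $\tau^{-1}M/\br\Lambda$, of rank $t-h$. Since $\omega(U,W)=0$, we get $U=W^\perp$. Since $\gamma=\lambda u$, we have $U\subset W$. So $W$ is coisotropic.

We have now constructed a morphism $f:\calT\to S'$ which induces (\ref{onpoints}).

\emph{Step 4: tangent vectors.} Let $R=\kb[\epsilon]/(\epsilon^2)$, and consider the points of $\calT(R)$ lifting a given $(M,M')$. By (D3), the module $D=(M^\sharp/\pi_0M^\sharp)\otimes R$ and the maps $\alpha,\beta,\gamma$ come from $\kb$ by base change, and do not depend on the lift. Since $\beta$ preserves Hodge filtrations,
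\[
\Fil X^\vee\subset\beta^{-1}(\pi D_{L'})=(\pi\br L'/\pi_0M^\sharp)\otimes R=\gamma(D_{L'}).
\]
So $\Fil X^\vee$ is the image under $\gamma$ of the preimage of $W$ in $D_{L'}$. Also $D'=\bar\beta^{-1}(H)$, by (a). By (D3), the pair $(W,H)$ therefore determines $X^\vee$ and $\calF$, and hence $X$. By the rigidity of quasi-isogenies, it also determines $\iota$, $\lambda$ and $\rho$.

Thus $f$ is a morphism of projective $\kb$-schemes which is injective on closed points and on tangent vectors, so it is a closed immersion. It is surjective, and $S'$ is reduced by Proposition \ref{DL}. Hence $f$ is an isomorphism.
\end{proof}

\end{document}
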